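\documentclass[12pt,a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\renewcommand{\Pr}{\mathrm{P}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Dependent multiplier bootstraps for arbitrary Donsker classes under absolute regularity:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

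\begin{document}
\maketitle

\begin{abstract}
For independent data, a theorem of Gin\'e and Zinn states that the bootstrap of an empirical process is consistent exactly when the indexing class is Donsker. We determine the resampling schemes for which this remains true for absolutely regular sequences. Under the usual condition linking the envelope and the mixing rate, and with no entropy assumption, a {\em dependent multiplier bootstrap} has this property if and only if the total variation of its multipliers is $o_\Pr(\sqrt n)$. Multipliers with a smooth covariance kernel therefore qualify precisely when their bandwidth dominates $\sqrt n$, whereas Gaussian multipliers with the Bartlett kernel fail at every bandwidth. For the block bootstrap with long enough blocks, the equivalence is proved for every absolutely regular sequence, without any moment condition on the envelope. For bounded classes, the minimal block length is found for each polynomial mixing rate.

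\medskip

\noindent {\it Keywords:} beta mixing; block bootstrap; Gin\'e--Zinn theorem; maximal coupling; multiplier inequality; total variation.
\end{abstract}

\section{Introduction}

When the observations are independent, the bootstrap of an empirical process needs no theory of its own. By the theorem of \cite{GinZin90}, Efron's bootstrap converges in probability if and only if the indexing class is Donsker, so every uniform central limit theorem comes with a valid resampling method. This work deals with the corresponding question for time series. Let $(X_i)_{i \in \Z}$ be a strictly stationary sequence with values in a Polish space and marginal law $P$. Let $\FF$ be a class of $P$-integrable functions whose envelope $F(x) = \sup_{f \in \FF} |f(x) - Pf|$ is finite everywhere. To avoid measurability problems, $\FF$ is assumed countable. The empirical process is
\[
\G_n(f) = \frac{1}{\sqrt n} \sum_{i=1}^n \{ f(X_i) - Pf \}, \qquad f \in \FF,
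\]
and $\FF$ is called {\em Donsker} if $\G_n$ converges weakly in $\ell^\infty(\FF)$ to a tight centered Gaussian process $\G$. This is a property of the class and of the given dependent sequence together.

Many resampling schemes for time series produce replicates of the form
\begin{equation}
\label{eq:boot}
\hat \G_n(f) = \frac{1}{\sqrt n} \sum_{i=1}^n \xi_{i,n} \bigg\{ f(X_i) - \frac1n \sum_{j=1}^n f(X_j) \bigg\}, \qquad f \in \FF,
\end{equation}
for a random vector $\xi_n = (\xi_{1,n},\dots,\xi_{n,n})$ independent of the data. Examples are the dependent multiplier bootstrap of \cite{Buh93} and \cite{Sha10} and the block bootstraps of \cite{Kun89} and \cite{PolRom92}. Our aim is to find the vectors $\xi_n$ for which the convergence of $\hat \G_n$ is equivalent to the Donsker property. The answer depends on one quantity, the {\em total variation} $V_n = V(\xi_n)$, where
\begin{equation}
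\label{eq:V}
V(w) = \sum_{i=0}^n |w_{i+1} - w_i|, \qquad w \in \R^n, \quad w_0 = w_{n+1} = 0.
\end{equation}
Under the standard condition on the envelope and the mixing rate, the equivalence holds for all classes if and only if $V_n = o_\Pr(\sqrt n)$.

Bootstraps of empirical processes of mixing sequences have been studied for thirty years. Distribution functions were treated among others by \cite{NaiRaj94}, \cite{Pel98} and \cite{BucKoj16b}, and more general classes by \cite{Buh95} and \cite{Rad96b}. Recent contributions include \cite{PalNag25} for nonstationary data and \cite{HeiRod26} for Banach-valued data. In these works, tightness of the bootstrap process is derived afresh from an assumption on the size of the class, such as a Vapnik--Chervonenkis or an entropy condition.

Statements of the Gin\'e--Zinn type are much rarer. For a single function, \cite{Rad96a} proved under strong mixing that the central limit theorem implies its block bootstrap version, and \cite{Pel98} showed that the reverse implication can fail for dependent data. For general classes, the closest work known to us is that of \cite{Rad04}, who obtained the direct implication for Markov chains with an atom by resampling regeneration cycles; see also \cite{Rad02,Rad09} on block schemes for mixing sequences. To the best of our knowledge, it has not been determined which multipliers, or which block lengths, make the equivalence true for a mixing sequence.

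We build on the approach used by \cite{BucKoj16a} for $U$-statistics. They attach dependent multipliers to estimated linear terms and express validity as the {\em unconditional} convergence of the original process jointly with several replicates. This formulation is essential here. It lets us fix the multipliers instead of the data, and treat $\G_n$ as one more replicate, with constant weights. Their multiplier central limit theorem rests on moment bounds and on big and small blocks, and requires a bandwidth of smaller order than $\sqrt n$. We replace that argument by a rearrangement. The sample is cut wherever the multipliers cross a level, and pieces carrying the same weight are glued into one stationary stretch, to which the Donsker property applies. The price of a cut is controlled by the maximal coupling of \cite{Gol79} and \cite{Ber79}, and the number of cuts by $V_n$. The decomposition over level sets is taken from Pisier's multiplier inequality for independent summands \citep[see][]{GinZin84}.

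Section~\ref{sec:main} contains a multiplier inequality for mixing sequences, the main equivalence and an application to confidence bands. Section~\ref{sec:sharp} shows that the conditions on the multipliers are sharp and translates them into conditions on kernels and bandwidths. Section~\ref{sec:con} summarizes the results and their limitations. The proofs are collected in four appendices.

\section{Dependent multiplier bootstraps for $\G_n$}
\label{sec:main}

\subsection{Additional definitions}
\label{sec:defs}

The absolute regularity coefficients are $\beta_0 = 1$ and
\[
\beta_r = \Ex \sup_{A \in \sigma(X_i, i \geq r)} | \Pr(A \mid X_i, i \leq 0) - \Pr(A) |, \qquad r \geq 1,
\]
and we assume throughout that $\beta_r \to 0$. Let $Q(u) = \inf\{ t \geq 0 : \Pr(F(X_1) > t) \leq u \}$. The classical condition of \cite{DouMasRio94,DouMasRio95} on the envelope reads
\begin{equation}
\label{eq:DMR}
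\sum_{r \geq 0} \int_0^{\beta_r} Q(u)^2 \, \dd u < \infty.
\end{equation}
For a uniformly bounded class, it holds as soon as $\sum_r \beta_r < \infty$. The price of a cut will be measured by
\[
\Lambda = \sum_{r \geq 1} \int_0^{\beta_r} Q(u) \, \dd u \qquad \mbox{and} \qquad
\lambda(T) = \inf_{q \geq 0} \bigg[ T \beta_{q+1} + \sum_{r=1}^q \int_0^{\beta_r} \{ Q(u) \wedge T \} \, \dd u \bigg], \quad T > 0.
\]
Condition~\eqref{eq:DMR} implies $\Lambda < \infty$. Letting $q \to \infty$ gives $\lambda(T) \leq \Lambda$. Letting first $T$ and then $q$ tend to infinity shows that $\lambda(T) = o(T)$ in all cases. If $F$ is bounded, the choice $q = \ip{T}$ gives
\begin{equation}
\label{eq:lambda_bdd}
\lambda(T) \leq (2 + \sup F) \sum_{1 \leq r \leq T} \beta_r, \qquad T \geq 1.
\end{equation}

For $w \in \R^n$, write $\av{w} = n^{-1} \sum_{i=1}^n w_i$. Products and powers of vectors are taken coordinatewise.

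\begin{defn}
\label{defn:adm}
Random vectors $\xi_n \in \R^n$, independent of the data, are called {\em admissible multipliers} if, with $\xi_n'$ an independent copy of $\xi_n$:
\begin{enumerate}[({W}1)]
\item $\av{|\xi_n|^3} = O_\Pr(1)$;
\item $\av{\xi_n} \to 0$, $\av{\xi_n^2} \to 1$ and $\av{\xi_n \xi_n'} \to 0$ in probability.
\end{enumerate}
\end{defn}

We keep three examples in mind. Each has a bandwidth $\ell_n = o(n)$, and we set $k_n = \lceil n/\ell_n \rceil$.

\smallskip
\noindent {\em Dependent multiplier sequences} \citep{Buh93,BucKoj16a} are stationary and $\ell_n$-dependent, have mean zero and moments of every order bounded in $n$, and satisfy $\Ex(\xi_{1,n} \xi_{1+h,n}) = \varphi(h/\ell_n)$ for a kernel $\varphi$ with $\varphi(0) = 1$.

\smallskip
\noindent {\em Block signs} are constant on consecutive blocks of length $\ell_n$, with independent symmetric signs on different blocks. In this example and the previous one, the averages in (W2) have variances $O(\ell_n/n)$, so the multipliers are admissible.

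\smallskip
\noindent The {\em circular block bootstrap} draws $k_n$ blocks of length $\ell_n$ uniformly from $\Z/n\Z$, and $\xi_{i,n} + 1$ is the number of blocks covering $i$. For two indices at circular distance at least $\ell_n$, these numbers are multinomial counts that converge, with all moments, to independent Poisson variables of mean one. Admissibility follows by computing variances.

\smallskip
The last two examples are integer-valued and satisfy $V_n \leq 4 k_n + 2$.

\subsection{A multiplier inequality under mixing}

Let $\| \cdot \|$ be the supremum norm, let $Y_i = (f(X_i) - Pf)_{f \in \FF}$ and let $S_m = Y_1 + \dots + Y_m$. For $w \in \R^n$, put $\|w\|_{2,1} = \int_0^\infty ( n^{-1} \# \{ i : |w_i| > s \} )^{1/2} \, \dd s$. The next result is proved in Appendix~\ref{app:ineq}.

\begin{prop}[Multiplier inequality]
\label{prop:ineq}
Assume that $t > 0$ satisfies $\Pr( \|S_m\| > t \sqrt m ) \leq 1/8$ for all $m \geq 1$. There is an absolute constant $C$ such that, for every $w \in \R^n$,
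\begin{equation}
\label{eq:ineq1}
\Ex \bigg\| \sum_{i=1}^n w_i Y_i \bigg\| \leq C \{ t \sqrt n \, \|w\|_{2,1} + \Lambda V(w) \},
\end{equation}
and, for every $w \in \Z^n$ and $T > 0$,
\begin{equation}
\label{eq:ineq2}
\Ex \bigg( \bigg\| \sum_{i=1}^n w_i Y_i \bigg\| \wedge T \bigg) \leq C \{ t \sqrt n \, \|w\|_{2,1} + \lambda(T) V(w) \}.
\end{equation}
\end{prop}

The first term in each bound is the one familiar from the independent case \citep[Lemma~2.9.1]{vanWel96}. Serial dependence only adds a multiple of $V(w)$.

\subsection{Equivalence with the Donsker property}

Let $\hat \G_n^{(1)}, \hat \G_n^{(2)}, \dots$ be the processes~\eqref{eq:boot} computed from independent copies of $\xi_n$, and let `$\leadsto$' denote weak convergence as in \citet[Section~1.3]{vanWel96}. Our main result is proved in Appendix~\ref{app:main}.

\begin{prop}[A Gin\'e--Zinn theorem under absolute regularity]
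\label{prop:main}
Let $\xi_n$ be admissible multipliers and let $\G$ be a tight centered Gaussian process in $\ell^\infty(\FF)$. Assume either of the following:
\begin{enumerate}[(i)]
\item condition~\eqref{eq:DMR} holds and $V_n = o_\Pr(\sqrt n)$;
\item the multipliers are integer-valued and $\lambda(\sqrt n) V_n = o_\Pr(\sqrt n)$.
\end{enumerate}
Then, the following assertions are equivalent:
\begin{enumerate}[(a)]
\item $\G_n \leadsto \G$;
\item $\hat \G_n \leadsto \G$;
\item for every $M \geq 1$, with $\G^{(1)},\dots,\G^{(M)}$ independent copies of $\G$,
\[
\big( \G_n, \hat \G_n^{(1)}, \dots, \hat \G_n^{(M)} \big) \leadsto \big( \G, \G^{(1)}, \dots, \G^{(M)} \big) \qquad \mbox{in } \{ \ell^\infty(\FF) \}^{M+1}.
\]
\end{enumerate}
For the implication from (a) to (c), condition~\eqref{eq:DMR} in (i) can be weakened to $\Lambda < \infty$.
\end{prop}

We call the bootstrap {\em consistent} when (c) holds. Given (a), this is equivalent to the usual convergence in probability of the conditional law of $\hat \G_n$ \citep[Lemma~3.1]{BucKoj19}.

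Because $\lambda(T) = o(T)$, condition (ii) is met by the block bootstrap with some $\ell_n = o(n)$ for {\em every} absolutely regular sequence and {\em every} envelope. For independent data, $\lambda$ vanishes and (ii) allows $\ell_n = 1$. We then recover, for countable classes, the theorem of \cite{GinZin90} on convergence in probability.

\subsection{Applications to confidence bands}

Assume (i) or (ii), that $\FF$ is Donsker and that $\|\G\|$ has a continuous distribution function. Let $\hat q$ be the empirical $(1-\alpha)$-quantile of $\|\hat \G_n^{(1)}\|,\dots,\|\hat \G_n^{(M)}\|$. By (c), the rank of $\|\G_n\|$ among the $M+1$ norms is asymptotically uniform. Hence the intervals
\[
\bigg[ \frac1n \sum_{i=1}^n f(X_i) \pm \frac{\hat q}{\sqrt n} \bigg], \qquad f \in \FF,
\]
cover all the values $Pf$ with a probability that tends to $1-\alpha$ when $n$ and then $M$ go to infinity.

It does not matter how the Donsker property was obtained. The theorems of \cite{ArcYu94} and \cite{DouMasRio95}, for instance, yield confidence bands under no further assumption on the class. The same is true of any central limit theorem for integrable, absolutely regular sequences in a separable Banach space: take for $\FF$ a countable norming subset of the dual unit ball.

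\section{Sharpness of the conditions on the multipliers}
\label{sec:sharp}

\subsection{Two counterexamples}

Both examples use telescoping sums, a traditional source of counterexamples for mixing sequences. All results of this section are proved in Appendix~\ref{app:sharp}. The first one shows that a single process defeats every scheme not covered by condition (i).

\begin{prop}[Necessity of the variation condition]
\label{prop:nec1}
There exist a $1$-dependent stationary sequence and a uniformly bounded Donsker class, with a nonzero limit $\G$, such that, for any admissible multipliers, the bootstrap is consistent if and only if $V_n = o_\Pr(\sqrt n)$.
\end{prop}

The second example concerns slow mixing. Call $i \in \{1,\dots,n-1\}$ a {\em jump} if $\xi_{i,n} \neq \xi_{i+1,n}$. Let $N_n$ be the number of jumps lying farther than $\sqrt n$ from $0$, from $n$ and from every other jump.

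\begin{prop}[Slow mixing]
\label{prop:nec2}
Let $0 < b \leq 1$. There exist a stationary sequence with $\beta_r = O(r^{-b})$ and a uniformly bounded Donsker class such that, for any integer-valued admissible multipliers, consistency of the bootstrap implies $N_n \sum_{1 \leq r \leq \sqrt n} r^{-b} = o_\Pr(\sqrt n)$.
\end{prop}

\subsection{Applications to the choice of the kernel and of the bandwidth}

\begin{prop}[Kernels and bandwidths]
\label{prop:band}
(a) A dependent multiplier sequence gives a consistent bootstrap for all stationary sequences and Donsker classes with $\Lambda < \infty$ if
\begin{equation}
\label{eq:kernel}
n \{ 1 - \varphi(1/\ell_n) \} \to 0,
\end{equation}
and only if $\ell_n/\sqrt n \to \infty$. For jointly Gaussian multipliers, \eqref{eq:kernel} is also necessary.

\smallskip
\noindent (b) Let $b > 0$. Block signs and the circular block bootstrap are consistent for all stationary sequences with $\beta_r = O(r^{-b})$ and all uniformly bounded Donsker classes if and only if $\ell_n / \ell_n^* \to \infty$, where
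\[
\ell_n^* = \begin{cases} \sqrt n & \mbox{if } b > 1, \\ \sqrt n \log n & \mbox{if } b = 1, \\ n^{1 - b/2} & \mbox{if } b < 1. \end{cases}
\]
\end{prop}

For a kernel with $1 - \varphi(x) = O(x^2)$, such as the Parzen kernel, the exact requirement is thus $\ell_n/\sqrt n \to \infty$. For the Bartlett kernel $\varphi(x) = (1 - |x|)_+$, condition~\eqref{eq:kernel} reads $n/\ell_n \to 0$, so Gaussian multipliers with this kernel fail at every bandwidth. The circular block bootstrap has asymptotically the same covariance kernel and does succeed with long blocks. What separates the two schemes is the roughness of their paths.

The bandwidths of order $n^{1/3}$ or $n^{1/5}$ that are optimal for variance estimation lie far below these thresholds. They remain valid under the entropy conditions recalled in the introduction. Proposition~\ref{prop:band} shows that, at such bandwidths, some assumption beyond the Donsker property cannot be avoided.

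\section{Conclusion}
\label{sec:con}

For absolutely regular sequences satisfying~\eqref{eq:DMR}, the Gin\'e--Zinn equivalence holds for exactly those admissible multipliers whose total variation is $o_\Pr(\sqrt n)$. For block schemes, it holds without any condition on the envelope or on the mixing rate, provided the blocks are long enough. The thresholds are worst-case statements over all classes, and we have not examined finite-sample behavior. Three extensions remain open: multipliers that are not integer-valued when $\Lambda = \infty$; strongly mixing sequences, for which the coupling used here is unavailable; and the sequential processes needed for change-point detection.

\appendix

\section{Cutting and gluing}
\label{app:cut}

For processes $Z,Z'$ with bounded paths on a countable set and for $T > 0$, let
\[
d_T(Z,Z') = \sup_h | \Ex h(Z) - \Ex h(Z') |,
\]
where $h$ ranges over the $1$-Lipschitz functions with values in $[0,T]$ that are measurable for the $\sigma$-field generated by the coordinates. Write $d = d_1$. The pseudometric $d_T$ depends only on the two laws, is at most $\Ex(\|Z - Z'\| \wedge T)$, and does not increase when an independent process is added to both arguments. Also, $d(Z/T,Z'/T) = d_T(Z,Z')/T$. By monotone convergence, a bound on $d_T$ that is uniform in $T$ applies to all nonnegative measurable $1$-Lipschitz functions.

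For a map $\pi : \FF \to \FF$ with finite range, let $\|z\|_\pi = \sup_f |z(f) - z(\pi f)| \leq 2\|z\|$. A sequence $Z_n$ with tight marginals is asymptotically tight if and only if, for every $\eps > 0$, there is a $\pi$ with $\limsup_n \Pr(\|Z_n\|_\pi > \eps) < \eps$. For a tight limit $Z$, it follows that $Z_n \leadsto Z$ if and only if $d(Z_n,Z) \to 0$ \citep[Theorems~1.5.4, 1.5.6 and~1.12.1]{vanWel96}.

For a finite set $A \subset \Z$, let $S(A) = \sum_{i \in A} Y_i$ and let $k(A)$ be the number of maximal intervals of $A$.

\begin{lem}[One cut]
\label{lem:one}
On an enlarged probability space, there is a copy $(X_i^*)$ of $(X_i)$, independent of $(X_i)_{i \leq 0}$, such that $W = \sum_{i \geq 1} \|Y_i - Y_i^*\|$ is almost surely finite, $\Ex(W \wedge T) \leq 2 \lambda(T)$ for all $T > 0$, and $\Ex W \leq 2\Lambda$.
\end{lem}

\begin{proof}
The maximal coupling theorem (\citealp{Gol79}; \citealp{Ber79}; \citealp[Theorem~5.1]{Rio17}) provides a copy, independent of $(X_i)_{i \leq 0}$, such that the events $D_r = \{ X_i \neq X_i^* \mbox{ for some } i \geq r \}$ satisfy $\Pr(D_r) = \beta_r$ for all $r \geq 1$ simultaneously. Since $\beta_r \to 0$, the sum $W$ has finitely many nonzero terms. For every $q \geq 0$,
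\[
W \wedge T \leq T \1_{D_{q+1}} + \sum_{r=1}^q \{ F(X_r) \wedge T + F(X_r^*) \wedge T \} \1_{D_r}.
\]
The $r$th summand has expectation at most $2 \int_0^{\beta_r} (Q \wedge T) \, \dd u$. This gives the first bound, and the second follows on letting $T \to \infty$.
\end{proof}

In the next two lemmas, weights may be vectors in $\R^D$, equipped with the maximum norm. A product $w_i Y_i$ is then an element of $\{\ell^\infty(\FF)\}^D$.

\begin{lem}[Cutting]
\label{lem:cut}
Let $I_1,\dots,I_k$ be disjoint finite intervals, $B_j = \sum_{i \in I_j} w_i Y_i$ and $a_j = \max_{i \in I_j} |w_i|$. Let $B_1^*,\dots,B_k^*$ be independent, with $B_j^*$ distributed as $B_j$. Then,
\[
d_T \bigg( \sum_{j=1}^k B_j, \sum_{j=1}^k B_j^* \bigg) \leq 2 \sum_{j=1}^k \min \{ (1 \vee a_j) \lambda(T), a_j \Lambda \}.
\]
\end{lem}

\begin{proof}
Number the intervals from left to right and apply Lemma~\ref{lem:one} with the origin placed just before $I_k$. This replaces $B_k$ by a copy independent of $(B_1,\dots,B_{k-1})$, at a cost of at most $\Ex(a_k W \wedge T)$ in $d_T$. Repeat with $I_{k-1},\dots,I_2$, the copies already made being independent summands. Finally, $aW \wedge T$ is at most $(1 \vee a)(W \wedge T)$ and at most $aW$.
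\end{proof}

\begin{lem}[Gluing]
\label{lem:glue}
Let $A_1,\dots,A_L$ be disjoint finite sets and let $|c_l| \leq K$, where $K \geq 1$. If $S^{(1)},\dots,S^{(L)}$ are the partial sums of independent copies of the sequence, then
\[
d_T \bigg( \sum_{l=1}^L c_l S(A_l), \sum_{l=1}^L c_l S^{(l)}_{|A_l|} \bigg) \leq 4 K \lambda(T) \sum_{l=1}^L k(A_l).
\]
\end{lem}

\begin{proof}
Cut the first sum into the maximal intervals of the sets $A_l$. Cut each $S^{(l)}_{|A_l|}$ into consecutive intervals having the same lengths as those of $A_l$. By stationarity, the two resulting sums of independent pieces have the same law. Apply Lemma~\ref{lem:cut} on both sides.
\end{proof}

We shall also use an elementary bound for real weights $w \in \R^n$. Suppose that, on each of the disjoint intervals $I_1,\dots,I_k$ extended by one index at both ends, $w$ takes a value at most $K$ and a value at least $-K$. Then $\max_{I_j} |w_i|$ is at most $K$ plus the variation of $w$ over the extended interval, so that
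\begin{equation}
\label{eq:maxsum}
\sum_{j=1}^k \max_{i \in I_j} |w_i| \leq kK + 2V(w).
\end{equation}

\section{Proof of Proposition~\ref{prop:ineq}}
\label{app:ineq}

\begin{lem}[Truncated moments]
\label{lem:mom}
Under the assumption of Proposition~\ref{prop:ineq}, there is an absolute constant $C$ such that $\Ex( \|S_m\| \wedge T ) \leq C \{ t \sqrt m + \lambda(T) \}$ for all $m \geq 1$ and $T > 0$.
\end{lem}

\begin{proof}
Let $S_m'$ be an independent copy of $S_m$ and let $y \geq t \sqrt m$. The event $\{ \|S_m\| > y, \|S_m'\| \leq t \sqrt m \}$ is disjoint from the event obtained by exchanging $S_m$ and $S_m'$, and each of them implies $\|S_m + S_m'\| > y - t\sqrt m$. By Lemma~\ref{lem:one}, we may arrange that $\|S_{2m} - S_m - S_m'\| \leq W$. Hence, for $z > 0$,
\begin{equation}
\label{eq:double}
\tfrac74 \Pr( \|S_m\| > y ) \leq \Pr( \|S_{2m}\| > y - t \sqrt m - z ) + \Pr(W > z).
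\end{equation}

Fix $x \geq 16 t \sqrt m$ and let $J$ be the largest integer with $16 t \sqrt{2^J m} \leq x$. Put $z_j = (2/3)^j x/12$, $y_0 = x$ and $y_{j+1} = y_j - t \sqrt{2^j m} - z_j$. Both $\sum_{j < J} z_j$ and $\sum_{j < J} t \sqrt{2^j m}$ are at most $x/4$. Thus $y_j \geq x/2 \geq t \sqrt{2^j m}$ for $j \leq J$, and~\eqref{eq:double} can be iterated:
\[
\Pr( \|S_m\| > x ) \leq (4/7)^J + \sum_{j \geq 0} (4/7)^j \Pr( W > z_j ).
\]
Since $4/7 < 2^{-3/4}$, the first term is at most $(16 \sqrt 2 \, t \sqrt m / x)^{3/2}$, whose integral over $x \geq 16 t \sqrt m$ is a constant times $t \sqrt m$. The integral of the series over $x \in (0,T)$ is at most $12 \sum_{j \geq 0} (6/7)^j \Ex(W \wedge T)$. The range $x < 16 t \sqrt m$ contributes at most $16 t \sqrt m$, and Lemma~\ref{lem:one} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:ineq}]
By Lemmas~\ref{lem:glue} and~\ref{lem:mom}, every finite set $A$ satisfies
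\begin{equation}
\label{eq:setbound}
\Ex \{ \|S(A)\| \wedge T \} \leq C \{ t \sqrt{|A|} + k(A) \lambda(T) \}.
\end{equation}
Letting $T \to \infty$ gives $\Ex \|S(A)\| \leq C \{ t \sqrt{|A|} + k(A) \Lambda \}$. With $A_s^\pm = \{ i : \pm w_i > s \}$, we have
\begin{equation}
\label{eq:coarea}
\sum_{i=1}^n w_i Y_i = \int_0^\infty \{ S(A_s^+) - S(A_s^-) \} \, \dd s, \qquad \int_0^\infty \{ k(A_s^+) + k(A_s^-) \} \, \dd s = \frac{V(w)}{2}.
\end{equation}
The second identity holds because $k(A_s^\pm)$ is the number of upcrossings of the level $s$ by $\pm w$. The triangle inequality now yields~\eqref{eq:ineq1}. For $w \in \Z^n$, the integrals are sums over $s = 0,1,\dots$, and~\eqref{eq:ineq2} follows from~\eqref{eq:setbound} and the subadditivity of $x \mapsto x \wedge T$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}
\label{app:main}

Given $B \geq 1$ and $\eps_n \downarrow 0$, let $\WW_n$ be the set of $w \in \R^n$ such that
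\[
|\av{w}| \leq \eps_n, \qquad |\av{w^2} - 1| \leq \eps_n, \qquad \av{|w|^3} \leq B,
\]
and such that $V(w) \leq \eps_n \sqrt n$ in case (i), or $w \in \Z^n$ and $\lambda(\sqrt n) V(w) \leq \eps_n \sqrt n$ in case (ii). By the assumptions, $B$ and $\eps_n$ can be chosen so that $\liminf_n \Pr(\xi_n \in \WW_n)$ is as close to one as we wish. We write $Z_w = n^{-1/2} \sum_{i=1}^n w_i Y_i$, so that $\hat \G_n = Z_w$ for $w = \xi_n - \av{\xi_n}$.

\begin{lem}[From the sample to the bootstrap]
\label{lem:fwd}
Assume (ii), or (i) with~\eqref{eq:DMR} replaced by $\Lambda < \infty$. Suppose that $\|S_m\|/\sqrt m$ is bounded in probability and that, for $n$ in a given subsequence, $n^{-1/2} S_{m_n} \leadsto \sqrt s \, \G$ whenever $m_n/n \to s \in [0,1]$. Then, (c) holds along this subsequence.
\end{lem}

\begin{proof}
We start with deterministic weights. Let $w^{(0)} = (1,\dots,1)$ and let $w^{(1)},\dots,w^{(M)} \in \WW_n$ satisfy $|\av{w^{(l)} w^{(m)}}| \leq \eps_n$ for $l \neq m$. Writing $\vec \G$ for a vector of $M+1$ independent copies of $\G$, we claim that
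\begin{equation}
\label{eq:det}
d \{ (Z_{w^{(0)}},\dots,Z_{w^{(M)}}), \vec \G \} \to 0.
\end{equation}

Fix an integer $K \geq 1$ and let $w$ be one of $w^{(1)},\dots,w^{(M)}$. For $u \in [0,1)$, let $\tilde w_i$ be $\ip{K w_i + u}/K$, truncated to $[-K,K]$. Since $\int_0^1 | \ip{Kx+u} - \ip{Ky+u} | \, \dd u = K|x-y|$, we can choose $u$ such that $V(\tilde w) \leq V(w)$. Then $V(w - \tilde w) \leq 2V(w)$ and $|w_i - \tilde w_i| \leq \max(1/K, |w_i| - K)$. The bound on $\av{|w|^3}$ gives
\begin{equation}
\label{eq:rem}
\|w - \tilde w\|_{2,1} \leq 1/K + 2 \sqrt{B/K}, \qquad \av{(w - \tilde w)^2} \leq 1/K^2 + B/K.
\end{equation}
If $w$ is integer-valued, so is $w - \tilde w$. Applying~\eqref{eq:ineq1} in case (i), and~\eqref{eq:ineq2} with $T = \sqrt n$ in case (ii), we obtain
\begin{equation}
\label{eq:rem2}
\limsup_n \Ex ( \|Z_w - Z_{\tilde w}\| \wedge 1 ) \leq C t (1/K + 2\sqrt{B/K}).
\end{equation}

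Set $\tilde w^{(0)} = w^{(0)}$. The vectors $(\tilde w_i^{(0)},\dots,\tilde w_i^{(M)})$ take their values $c$ in a finite set that does not depend on $n$. Let $A_c$ be the set of indices at which the value is $c$. Every jump of a $\tilde w^{(m)}$ has size at least $1/K$, so $\sum_c k(A_c) \leq 1 + K \sum_{m=1}^M V(w^{(m)})$. In both cases, $\lambda(\sqrt n)/\sqrt n$ times this bound tends to zero. Lemma~\ref{lem:glue} with $T = \sqrt n$ therefore gives
\[
d \bigg\{ (Z_{\tilde w^{(0)}},\dots,Z_{\tilde w^{(M)}}), \; n^{-1/2} \sum_c c \, S^{(c)}_{|A_c|} \bigg\} \to 0.
\]
Every subsequence has a further subsequence along which $|A_c|/n \to p_c$ for all $c$. Along it, the second process converges weakly to $\sum_c \sqrt{p_c} \, c \, \G^{(c)}$, with independent copies $\G^{(c)}$ of $\G$. This Gaussian process has the law of $\Sigma^{1/2} \vec \G$, where $\Sigma = \sum_c p_c c c^\top$ is the limit of the matrix with entries $\av{\tilde w^{(l)} \tilde w^{(m)}}$. By~\eqref{eq:rem}, $\Sigma$ differs from the identity by $O(K^{-1/2})$, with a constant depending only on $B$ and $M$. Together with~\eqref{eq:rem2}, this proves~\eqref{eq:det} on letting $K \to \infty$.

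Since~\eqref{eq:det} holds for every sequence of such weights, it holds uniformly over them. By (W2), the conditions on the weights are met by $M$ independent copies of $\xi_n$ with a limiting probability that can be made arbitrarily close to one. Conditioning on the multipliers thus shows that $(\G_n, Z_{\xi_n^{(1)}},\dots,Z_{\xi_n^{(M)}}) \leadsto \vec \G$. It remains to note that $Z_{\xi_n} - \hat \G_n = \av{\xi_n} \G_n = o_\Pr(1)$.
\end{proof}

\begin{lem}[The converse under (i)]
\label{lem:conv1}
Under (i), assertion (b) implies that $\G_n$ is asymptotically tight.
\end{lem}

\begin{proof}
Choose $\WW_n$ with $\liminf_n \Pr(\xi_n \in \WW_n) > 3/4$ and let $\WW_n' = \{ w - \av{w} : w \in \WW_n \}$. For $n$ large and $w \in \WW_n'$, we have $\av{w} = 0$, $1/2 \leq \av{w^2} \leq 2$, $\av{|w|^3} \leq 8B$ and $\max_i |w_i| \leq V(w) = o(\sqrt n)$. All $o(\cdot)$ terms below are uniform over $\WW_n'$.

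\smallskip
{\em Step 1: a reverse multiplier inequality.} With $\kappa = 1/(128B)$, we show that, for every $\pi$,
\begin{equation}
\label{eq:reverse}
\kappa \, \Ex \|\G_n\|_\pi \leq \Ex \|Z_w\|_\pi + o(1).
\end{equation}
By the Cauchy--Schwarz inequality, $\av{|w|} \geq \av{w^2}^2/\av{|w|^3} \geq 4\kappa$, so $\av{w \vee 0} \geq 2\kappa$. By~\eqref{eq:coarea}, there is an $a \in (0,\kappa)$ for which $A = \{ i : w_i > a \}$ satisfies $k(A) \leq V(w)/\kappa$. The vector $v = w \1_A$ then has $\av{v} \geq \kappa$.

Cut $Z_w$ into the maximal intervals of $A$ and of its complement. By Lemma~\ref{lem:cut} and~\eqref{eq:maxsum} with $K = a$, this changes the expected seminorm by $o(1)$. The pieces are now independent and centered, so, by Jensen's inequality, deleting those outside $A$ does not increase the expected seminorm. Undoing the cuts between the remaining pieces costs $o(1)$ again. Hence $\Ex \|Z_v\|_\pi \leq \Ex \|Z_w\|_\pi + o(1)$.

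Let $v^{[s]} = (v_{s+1},\dots,v_n,v_1,\dots,v_s)$. Cutting $Z_v$ after the index $s$ and cutting $Z_{v^{[s]}}$ after the index $n-s$ produce the same law. By Lemma~\ref{lem:cut}, $\Ex \|Z_{v^{[s]}}\|_\pi \leq \Ex \|Z_v\|_\pi + o(1)$, uniformly in $s$. The average of $Z_{v^{[s]}}$ over $s = 1,\dots,n$ is $\av{v} \G_n$, and~\eqref{eq:reverse} follows by convexity.

\smallskip
{\em Step 2: uniform integrability.} We use the Hoffmann-J{\o}rgensen inequality \citep[Proposition~6.8]{LedTal91}: there are absolute constants $c_0, C > 0$ such that independent symmetric processes $B_j$ with $\Pr( \| \sum_j B_j \| > x ) \leq c_0$ satisfy $\Ex \| \sum_j B_j \|^2 \leq C ( x^2 + \Ex \max_j \|B_j\|^2 )$. Fix $x > 0$ and let $\WW_n''$ be the set of $w \in \WW_n'$ with $\Pr(\|Z_w\| > x) \leq c_0/4$. We show that
\begin{equation}
\label{eq:UI}
\lim_{R \to \infty} \limsup_n \sup_{w \in \WW_n''} \Ex ( \|Z_w\| - R )_+ = 0.
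\end{equation}

Let $\eta > 0$ be small. Partition $\{1,\dots,n\}$ from left to right into intervals $I_j$, closing each one as soon as $\sum_{I_j} |w_i| \geq \sqrt n/\eta$. Then $\sum_{I_j} |w_i| \leq \sqrt n/\eta + V(w)$. For every interval except possibly the last,
\[
\min_{I_j} |w_i| \leq \frac{\sum_{I_j} w_i^2}{\sum_{I_j} |w_i|} \leq \frac{\eta}{\sqrt n} \sum_{I_j} w_i^2.
\]
Hence $\sum_j \max_{I_j} |w_i| \leq 2 \eta \sqrt n + 2V(w)$. Let $Z^* = \sum_j B_j^*$ be obtained by cutting $Z_w$ along these intervals. By Lemma~\ref{lem:cut}, $d_T(Z_w,Z^*) \leq 5 \Lambda \eta$ for all $T$ and all large $n$. In particular, $\Pr(\|Z^*\| > x + 1) \leq c_0/2$ if $\eta$ is small enough.

The norm $\|B_j^*\|$ is bounded by a copy of $H_j = n^{-1/2} \sum_{I_j} |w_i| F(X_i)$. Under~\eqref{eq:DMR}, the autocovariances of $F(X_i)$ are absolutely summable by Rio's covariance inequality \citep[Chapter~1]{Rio17}. Therefore
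\[
\Ex \max_j \|B_j^*\|^2 \leq 2 \max_j (\Ex H_j)^2 + 2 \sum_j \Var(H_j)
\]
is bounded by a constant depending on $\eta$ but not on $n$ or $w$. Apply the Hoffmann-J{\o}rgensen inequality to $Z^*$ minus an independent copy, and then Jensen's inequality. This gives $\Ex \|Z^*\|^2 \leq C_{\eta,x}$, whence $\Ex( \|Z_w\| - R )_+ \leq 5\Lambda\eta + C_{\eta,x}/R$. Letting $R \to \infty$ and then $\eta \to 0$ proves~\eqref{eq:UI}.

\smallskip
{\em Step 3: conclusion.} By (b), choose $x$ with $\limsup_n \Pr(\|\hat \G_n\| > x) < c_0/16$. Given $\eps > 0$, choose $R$ such that the upper limit in~\eqref{eq:UI} is less than $\eps$. Then choose $\pi$ with $\limsup_n \Pr( \|\hat \G_n\|_\pi > \eps ) < \eps/(4R)$. By Markov's inequality with respect to the multipliers, for $n$ large there is a $w \in \WW_n''$ with $\Pr( \|Z_w\|_\pi > \eps ) \leq \eps/R$. For this $w$,
\[
\Ex \|Z_w\|_\pi \leq \eps + 2R \, \Pr( \|Z_w\|_\pi > \eps ) + 2 \Ex( \|Z_w\| - R )_+ \leq 5\eps.
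\]
By~\eqref{eq:reverse}, $\limsup_n \Ex \|\G_n\|_\pi \leq 5\eps/\kappa$. The marginals of $\G_n$ have bounded variances under~\eqref{eq:DMR}, so $\G_n$ is asymptotically tight.
\end{proof}

\begin{lem}[The converse under (ii)]
\label{lem:conv2}
Under (ii), assertion (b) implies assertion (a).
\end{lem}

\begin{proof}
Let $\|\cdot\|_\circ$ stand either for some $\|\cdot\|_\pi$ or for $|\phi(\cdot)|$, where $\phi(z) = \sum_l a_l z(f_l)$ is a finite sum with $\sum_l |a_l| \leq 1$. Let $S_m'$ be an independent copy of $S_m$.

\smallskip
{\em Step 1: symmetrized sums.} We show that there is a constant $C_0$ such that, for all these seminorms and all $x > 0$,
\begin{equation}
\label{eq:symm}
\limsup_m \Pr( \|S_m - S_m'\|_\circ > C_0 x \sqrt m ) \leq 4 \limsup_n \Pr( \|\hat \G_n\|_\circ > x ).
\end{equation}
Choose $\WW_n$ with $\liminf_n \Pr(\xi_n \in \WW_n) > 1/2$. Let $K = \lceil 4B \rceil$, $n = 4K^3 m$ and $w \in \WW_n$. For $m$ large, $\av{w^2 \1_{\{|w| \leq K\}}} \geq 1/2$. Hence some integer $v$ with $1 \leq |v| \leq K$ occurs at least $m$ times in $w$. Let $A$ consist of the first $m$ indices at which it occurs, so that $k(A) \leq V(w)$.

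Cut $Z_{w - \av{w}}$ into the maximal intervals of $A$ and of its complement, and glue the pieces of $A$ into one stretch. By Lemma~\ref{lem:cut} and~\eqref{eq:maxsum}, the total cost in $d$ is $O[ \{V(w) + 1\} \lambda(\sqrt n)/\sqrt n ]$. Uniformly over $\WW_n$, we thus have
\[
d \{ Z_{w - \av{w}}, \; n^{-1/2} (v - \av{w}) S_m + U \} \to 0
\]
for a process $U$ independent of $(S_m,S_m')$. The same holds with $S_m'$ in place of $S_m$. Subtracting the two versions and using $|v - \av{w}| \geq 1/2$, we get
\[
\Pr( \|S_m - S_m'\|_\circ > 8x\sqrt n ) \leq 2 \Pr( \|Z_{w - \av{w}}\|_\circ > x ) + o(1).
\]
Integrating over $\xi_n \in \WW_n$ yields~\eqref{eq:symm} with $C_0 = 16 K^{3/2}$.

\smallskip
{\em Step 2: removing the symmetrization.} Suppose that $\Pr( \|S_m - S_m'\|_\circ > a \sqrt m ) \leq \delta < 1/4$ for all large $m$. By Fubini's theorem, there are $c_m \in \ell^\infty(\FF)$ with $\Pr( \|S_m - c_m\|_\circ > a \sqrt m ) \leq \delta$. Couple the sums so that $\|S_{2m} - S_m - S_m'\| \leq W$. For $m$ large, the four inequalities
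\[
\|S_m - c_m\|_\circ \leq a\sqrt m, \quad \|S_m' - c_m\|_\circ \leq a \sqrt m, \quad \|S_{2m} - c_{2m}\|_\circ \leq a \sqrt{2m}, \quad 2W \leq a \sqrt m
\]
hold together with positive probability. Hence $\|c_{2m} - 2c_m\|_\circ \leq 5a\sqrt m$, and summation gives $\|c_m - 2^{-j} c_{2^j m}\|_\circ \leq 9 a \sqrt m$ for all $j$. By the ergodic theorem, each linear functional entering $\|\cdot\|_\circ$ tends to zero along $S_N/N$, and therefore along $c_N/N$. Letting $j \to \infty$, we obtain $\|c_m\|_\circ \leq 9a\sqrt m$. Thus $\Pr( \|\G_m\|_\circ > 10a ) \leq \delta$ for all large $m$. Combined with~\eqref{eq:symm} and (b), this shows that $\G_m$ is asymptotically tight.

\smallskip
{\em Step 3: finite-dimensional limits.} Fix $\phi$ as above, and consider a subsequence along which $\phi(\G_n)$ converges in distribution, to $\nu$ say. Let $\chi_{n,m}$ be the characteristic function of $n^{-1/2} \phi(S_m)$. By Lemma~\ref{lem:one},
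\begin{equation}
\label{eq:cf}
\sup_{m,m'} | \chi_{n,m+m'}(\theta) - \chi_{n,m}(\theta) \chi_{n,m'}(\theta) | \leq \Ex \{ ( |\theta| W/\sqrt n ) \wedge 2 \} \to 0.
\end{equation}
By Step 2, $\chi_{n,m}(\theta)$ is close to one whenever $m/n$ is small. Consequently, for each $k$, every limit point of the tight sequence $n^{-1/2} \phi(S_{\ip{n/k}})$ is a $k$th convolution root of $\nu$, and $\nu$ is infinitely divisible.

By~\eqref{eq:symm} and (b), the symmetrization of $\nu$ has sub-Gaussian tails. An infinitely divisible law with such tails has no L\'evy measure \citep[Theorem~26.1]{Sat99}. Hence $\nu = N(a,\tau^2)$ for some $a$ and $\tau \geq 0$. Convolution roots of a normal law are unique, so~\eqref{eq:cf} shows that $n^{-1/2} \phi(S_{m_n}) \leadsto N(as,\tau^2 s)$ along the subsequence whenever $m_n/n \to s$. This is obtained first for rational $s$, and then for all $s \geq 0$ by the remark following~\eqref{eq:cf}. In particular, all the laws $N(a\sqrt s,\tau^2)$, $s > 0$, are limit points of the tight sequence $\phi(\G_m)$, which forces $a = 0$.

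Lemma~\ref{lem:fwd} now applies to the class consisting of the single function $\sum_l a_l f_l$, whose envelope is at most $F$. It gives $\phi(\hat \G_n) \leadsto N(0,\tau^2)$ along the subsequence. By (b), $\nu$ is the law of $\phi(\G)$. The Cram\'er--Wold device and Step 2 yield (a).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:main}]
Assertion (c) contains (a) and (b). Assertion (a) implies the hypotheses of Lemma~\ref{lem:fwd} along the whole sequence, and hence (c). Under (ii), (b) implies (a) by Lemma~\ref{lem:conv2}. Finally, assume (i) and (b). Then $\G_n$ is asymptotically tight by Lemma~\ref{lem:conv1}. Under~\eqref{eq:DMR}, its finite-dimensional distributions converge to centered normal laws by the central limit theorem of \cite{DouMasRio94}. Thus $\FF$ is Donsker, with some limit $\G'$. Lemma~\ref{lem:fwd} gives $\hat \G_n \leadsto \G'$, so $\G'$ and $\G$ have the same law.
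\end{proof}

\section{Proofs of Propositions~\ref{prop:nec1}, \ref{prop:nec2} and~\ref{prop:band}}
\label{app:sharp}

Let $\mathcal G$ be the countable set of functions $g : [0,1) \to \{-1,1\}$ that are constant on the dyadic intervals of some order. Any pattern of signs at finitely many distinct points is attained by some $g \in \mathcal G$. In the first two proofs, $w = \xi_n - \av{\xi_n}$ and $w_0 = w_{n+1} = 0$.

\begin{proof}[\bf Proof of Proposition~\ref{prop:nec1}]
Let $(U_i)$ be independent and uniform on $[0,1)$, let $X_i = (U_i,U_{i+1})$, and let $\FF$ consist of the functions $f_g(u,v) = u + g(u) - g(v)$, $g \in \mathcal G$. Then
\[
\G_n(f_g) = \frac{1}{\sqrt n} \sum_{i=1}^n (U_i - 1/2) + \frac{g(U_1) - g(U_{n+1})}{\sqrt n}.
\]
Hence $\FF$ is Donsker, and $\G(f_g)$ is a single $N(0,1/12)$ variable, the same for all $g$. Summation by parts gives, almost surely,
\[
\sup_{g,g'} | \hat \G_n(f_g) - \hat \G_n(f_{g'}) | = \frac{1}{\sqrt n} \sup_{g,g'} \bigg| \sum_{i=1}^{n+1} (w_i - w_{i-1}) (g - g')(U_i) \bigg| = \frac{2 V(w)}{\sqrt n}.
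\]
If the bootstrap is consistent, this quantity tends to zero in probability. Since $|V(w) - V_n| \leq 2 |\av{\xi_n}|$, it follows that $V_n = o_\Pr(\sqrt n)$. The converse is case (i) of Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:nec2}]
Consider a stationary renewal process whose cycle length $L$ satisfies $\Pr(L = l) \propto l^{-2-b}$, $l \geq 1$, and let $\mu = \Ex L < \infty$. Give each cycle an independent uniform label. Let $X_i = (L_i,a_i,U_i)$ record the length of the cycle containing $i$, the position $a_i \in \{1,\dots,L_i\}$ of $i$ in that cycle, and its label. Then $\Pr(L_i = l, a_i = a) = \Pr(L = l)/\mu$ for $1 \leq a \leq l$.

\smallskip
{\em Mixing rate.} We use the classical coupling of renewal processes \citep[see][]{Lin92}. Two independent stationary copies can be merged at the first time $\sigma \geq 0$ at which both complete a cycle, so $\beta_r \leq \Pr(\sigma \geq r)$. Let $\tau_0 = 0$. For $j \geq 1$, let $\tau_j$ be the first end of a cycle at or after $\tau_{j-1}$, taken in the first copy for odd $j$ and in the second for even $j$. Then $\sigma \leq \tau_J$, where $J$ is the first $j \geq 1$ with $\tau_{j+1} = \tau_j$.

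The renewal probabilities are positive and converge to $1/\mu$, so they are bounded below by some $u_* > 0$. Given the earlier steps, the increment $\tau_j - \tau_{j-1}$ therefore vanishes with probability at least $u_*$. It exceeds $x$ with probability at most $\sum_{s \geq 1} \Pr(L > x + s) \leq C x^{-b}$. If $\tau_J \geq r$, then $\tau_j - \tau_{j-1} \geq r/(2j^2)$ for some $j \leq J$. Hence
\[
\beta_r \leq C \sum_{j \geq 1} (1 - u_*)^{(j-2)_+} (2j^2/r)^b = O(r^{-b}).
\]

{\em The class.} Let $h_i = \min(a_i, L_i - a_i)$ and, for $g \in \mathcal G$,
\[
f_g(l,a,u) = g(u) \{ \min(a,l-a) - \min(a-1,l-a+1) \}.
\]
Then $|f_g| \leq 1$ and $Pf_g = 0$. Since $h_i$ vanishes at the end of each cycle, $f_g(X_i) = g(U_i) h_i - g(U_{i-1}) h_{i-1}$. Thus $\|S_n\| \leq h_0 + h_n = O_\Pr(1)$, and the class is Donsker with $\G = 0$.

\smallskip
{\em The bootstrap.} Summing by parts and choosing the sign of $g$ separately for each cycle, we obtain
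\[
\sqrt n \, \|\hat \G_n\| = \sum_{\text{cycles } I} \bigg| \sum_{i \in I \cap [0,n]} (w_i - w_{i+1}) h_i \bigg|.
\]
Fix the multipliers, and let $\mathcal I$ be the set of the $N = N_n$ isolated jumps. A cycle of length at most $\sqrt n$ that contains a point of $\mathcal I$ contains no other jump, and neither $0$ nor $n$. Jumps have size at least one, so
\[
\|\hat \G_n\| \geq \sum_{i \in \mathcal I} H_i, \qquad H_i = n^{-1/2} h_i \1(L_i \leq \sqrt n) \in [0,1].
\]
The mean of $H_i$ is
\[
\theta_n = \frac{1}{\mu \sqrt n} \sum_{l \leq \sqrt n} \Pr(L = l) \ip{l^2/4} \asymp \frac{1}{\sqrt n} \sum_{1 \leq r \leq \sqrt n} r^{-b}.
\]
Let $i < j$ belong to $\mathcal I$. If $H_i > 0$, the cycle of $i$ ends before $j$. Given that cycle, the probability that $(L_j,a_j) = (l,a)$ is then at most $\Pr(L = l)$, which is $\mu$ times its stationary value. Hence $\Ex(H_i H_j) \leq \mu \theta_n^2$. The Paley--Zygmund inequality yields
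\[
\Pr \big( \|\hat \G_n\| \geq N \theta_n/2 \mid \xi_n \big) \geq \frac{N \theta_n}{4 (1 + \mu N \theta_n)}.
\]
Consistency requires $\|\hat \G_n\| = o_\Pr(1)$, and therefore $N_n \theta_n = o_\Pr(1)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:band}]
Let $h = \ip{\ell_n} + 1$ and $\Delta_i = \xi_{i+h,n} - \xi_{i,n}$ for $i \leq n-h$. In the three examples of Section~\ref{sec:defs}, the variance computations that give (W2) also give $n^{-1} \sum_i \Delta_i^2 \to 2$ in probability, while $n^{-1} \sum_i |\Delta_i|^3 = O_\Pr(1)$. By the Cauchy--Schwarz inequality, $n^{-1} \sum_i |\Delta_i|$ is bounded away from zero in probability. Since $\sum_i |\Delta_i| \leq h V_n$, the condition $V_n = o_\Pr(\sqrt n)$ forces $\ell_n/\sqrt n \to \infty$. By Proposition~\ref{prop:nec1}, this last condition is necessary in both (a) and (b).

(a) We have $\Ex V_n \leq 2 + n [ 2 \{ 1 - \varphi(1/\ell_n) \} ]^{1/2}$, so~\eqref{eq:kernel} is sufficient by Proposition~\ref{prop:main}. For Gaussian multipliers, the increments $\xi_{i+1,n} - \xi_{i,n}$ are $(\ell_n + 1)$-dependent and normal with variance $2\{1 - \varphi(1/\ell_n)\}$. By Chebyshev's inequality,
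\[
V_n = \{ 2/\sqrt \pi + o_\Pr(1) \} \, n \{ 1 - \varphi(1/\ell_n) \}^{1/2} + O_\Pr(1),
\]
and~\eqref{eq:kernel} is necessary by Proposition~\ref{prop:nec1}.

(b) The condition $\ell_n/\ell_n^* \to \infty$ is equivalent to
\begin{equation}
\label{eq:kn}
k_n \sum_{1 \leq r \leq \sqrt n} r^{-b} = o(\sqrt n).
\end{equation}
It is sufficient by~\eqref{eq:lambda_bdd}, the bound $V_n \leq 4k_n + 2$ and case (ii) of Proposition~\ref{prop:main}. For necessity, we already know that $\ell_n/\sqrt n \to \infty$, which settles the case $b > 1$.

Let $b \leq 1$. For block signs, about half of the block boundaries are jumps, and all of these except possibly the last are isolated. For the circular block bootstrap, the start of a given block lies within $\sqrt n + 1$ of $0$, of $n$ or of an endpoint of another block with probability $O(k_n/\sqrt n) = o(1)$. In both cases, $N_n \geq k_n/4$ with probability tending to one, and Proposition~\ref{prop:nec2} gives~\eqref{eq:kn}.
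\end{proof}

\end{document}
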